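\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Phibar}{\overline\Phi}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\enspace}
\newcommand{\pf}[1]{\medskip\noindent\emph{#1}\enspace}
\allowdisplaybreaks[1]

\title{A short proof of the sharp Cram\'er-type moderate deviation bound for the self-normalized maximum of partial sums}
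\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a centered random walk with finite variance. Let $M_n$ be its maximum over $n$ steps and $V_n^2$ the sum of its squared increments. Liu, Shao, Shi and Xu recently showed that $\PP(M_n\ge xV_n)$ equals twice the normal tail at $x$, with a relative error of the same order as for self-normalized sums. This settled a conjecture of Shao. We give a short proof of their bound in its full range. Given the unordered sample, $V_n$ is constant and the walk is close to a Brownian bridge. The crossing probability of the bridge, with time measured by the sum of squares, is almost a backward martingale. A Taylor expansion of this explicit function reduces the theorem to the known result for sums. No smoothing or Fourier analysis is needed.
\end{abstract}

\noindent\textbf{Keywords:} Cram\'er-type moderate deviations; self-normalized maximum; exchangeability; backward martingale; Brownian bridge.

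\section{Introduction}\label{sec:intro}
Consider independent copies $X_1,X_2,\ldots$ of a real random variable $X$ with
\begin{equation}\label{eq:assume}
 \E X=0,\qquad 0<\sigma^2=\E X^2<\infty,
\end{equation}
and put
\[
 S_k^X=X_1+\cdots+X_k,\qquad M_n=\max_{1\le k\le n}S_k^X,\qquad V_n^2=X_1^2+\cdots+X_n^2.
\]
We denote the standard normal density by $\phi$ and its upper tail by $\Phibar$. For fixed $x\ge0$, the probability $\PP(M_n\ge xV_n)$ tends to $2\Phibar(x)$; see \citet{CSW2003}. This paper concerns the relative error of that approximation, uniformly in $x$.

For the sum $S_n^X$, \citet{Shao1999} proved that $\PP(S_n^X\ge xV_n)\sim\Phibar(x)$ for $x=o(n^{1/6})$ when $\E|X|^3<\infty$. \citet{JSW2003} bounded the relative error by a multiple of
\begin{equation}\label{eq:R}
 R_n(x)=\frac{(1+x)^2}{\sigma^2}\,
 \E\left[X^2\min\left\{1,\frac{(1+x)|X|}{\sigma\sqrt n}\right\}\right],
\end{equation}
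and \citet{ShaoZhou2016} extended their theorem to nonlinear statistics.

For the maximum, the relation $\PP(M_n\ge xV_n)\sim2\Phibar(x)$ in a growing range of $x$ is due to \citet{HSW2009} under a fourth moment, and to \citet{LSW2013} under a moment of order $p\in(2,3]$. The optimal rate was conjectured by \citet{Shao2010}. It was obtained by \citet[Theorem~2.1]{LSSX2026}, who proved that
\begin{equation}\label{eq:LSSX}
 \left|\frac{\PP(M_n\ge xV_n)}{\Phibar(x)}-2\right|\le CR_n(x)
 \quad\text{for }0\le x\le\beta_{n,p}^{-1/p},\qquad
 \beta_{n,p}=\frac{\E|X|^p}{n^{(p-2)/2}\sigma^p}.
\end{equation}
To our knowledge, theirs is the only existing proof. It conditions on bounded increments, smooths the event with a noise built from the law of $X$, estimates derivatives by two-dimensional Fourier inversion along shifted contours, and removes the smoothing by a recursive inequality. They also give examples showing that the order $R_n(x)$ is attained; we do not revisit these.

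We prove \eqref{eq:LSSX} without any of these steps. As in their paper, the theorem for self-normalized sums is taken as known. Apart from it, we use only textbook inequalities.

The idea is as follows. The threshold $xV_n$ is awkward because it depends on the whole path, but it does not depend on the order of the increments. Given the unordered sample, the normalized walk resembles a Brownian bridge from $0$ to $W=S_n^X/V_n$. Such a bridge reaches $x$ with probability $\exp\{-2x(x-W)^+\}$, and the mean of this expression is exactly $2\Phibar(x)$ when $W$ is standard normal. To make the comparison quantitative, we follow
\[
 \exp\bigl\{-2xV_n(xV_n-S_k^X)^+/V_k^2\bigr\}
\]
from $k=n$ down to the last time at which the walk is at or above $xV_n$. At that time the expression equals one. Until then, its increments have mean zero to second order, by exchangeability and because the clock is $V_k^2$ rather than $k$. What remains is a third-order term and the overshoot of the last step.

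Several ingredients have earlier sources. The bridge formula is classical \citep{Doob1949}, as is the bridge limit for a permuted population \citep{Rosen1964}. Martingales for sampling without replacement appear in \citet{Serfling1974}, \citet{PS2012} and \citet{BM2015}. Telescoping along the walk, and controlling the boundary error by two moments of the regulator in the recursion of \citet{Lindley1952}, are features shared with \citet{LSSX2026}, as are the two easy cases in Step~1 below. Lemma~\ref{lem:conc} is an instance of the concentration inequality approach to Stein's method \citep{ChenShao2007,ShaoZhou2016}. The standard devices for self-normalized sums are credited where they are used.

\textbf{Notation.} We write $a\lesssim b$ or $a=O(b)$ when $|a|\le Cb$ for an absolute constant $C$, whose value may vary. Also $u^\pm=\max\{\pm u,0\}$, $\E[Y;A]=\E[Y\ind_A]$, and $\|\cdot\|_m$ is the $L^m$ norm.

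\textbf{Organization.} The results are stated in Section~\ref{sec:results}. Section~\ref{sec:proof} derives the main theorem from three propositions, whose proofs occupy Sections~\ref{sec:prelim}--\ref{sec:errors}.

\section{Main results}\label{sec:results}
The event $\{M_n\ge xV_n\}$ is read literally, so it contains $\{V_n=0\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assume}. There is an absolute constant $C$ such that, for all $n\ge1$ and all $x\ge0$ with $R_n(x)\le8$,
\begin{equation}\label{eq:main}
 \left|\frac{\PP(M_n\ge xV_n)}{\Phibar(x)}-2\right|\le CR_n(x).
\end{equation}
\end{theorem}

This contains the theorem of \citet{LSSX2026}, and with it Shao's conjecture.

\begin{corollary}
If also $\E|X|^p<\infty$ for some $2<p\le3$, then \eqref{eq:main} holds for $0\le x\le\beta_{n,p}^{-1/p}$, and $R_n(x)\le\beta_{n,p}(1+x)^p$.
\end{corollary}
\begin{proof}
The last bound follows from $\min\{1,u\}\le u^{p-2}$ for $u\ge0$. It gives $R_n(x)\le8$ for $1\le x\le\beta_{n,p}^{-1/p}$. For $x\le1$ we have $R_n(x)\le(1+x)^2\le4$.
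\end{proof}

Our external input is the i.i.d.\ case of \citet[Theorem~2.1]{JSW2003}; see also \citet[Theorems~2.1 and~2.2]{ShaoZhou2016}.

\begin{theorem}[Jing, Shao and Wang]\label{thm:JSW}
Assume \eqref{eq:assume}. There is an absolute constant $C_*\ge2$ such that, if $k\ge1$, $s\ge0$ and $R_k(s)\le(1+s)^2/C_*$, then
\[
 \ee^{-C_*R_k(s)}\le\frac{\PP(S_k^X\ge sV_k)}{\Phibar(s)}\le\ee^{C_*R_k(s)}.
\]
\end{theorem}

The original statement also requires $s^2\le k$. This is automatic here, because $u^2\min\{|u|,1\}\ge u^2-1/4$ gives $R_k(s)\ge(1+s)^2-k/4$. In our applications it will not matter whether $\{V_k=0\}$ is counted in the event.

\section{Proof of the main theorem}\label{sec:proof}
Let $F(u)=u^2\min\{|u|,1\}$ and $\xi=X/(\sigma\sqrt n)$. Then
\begin{equation}\label{eq:F}
 R_n(s)=n\E F((1+s)\xi),\qquad a^2F(u)\le F(au)\le a^3F(u)\quad(a\ge1).
\end{equation}
In particular, $R_n(s)/(1+s)^2$ is nondecreasing in $s$. Fix $n$ and $x$ as in Theorem~\ref{thm:main}, and abbreviate
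\[
 R=R_n(x),\qquad r=R_n(0),\qquad q=(1+x)^2,\qquad \eps=qr^2.
\]

\step{Step 1: reductions and preliminary bounds.}
Put $c_0=\min\{1/128,\,C_*^{-3/2},\,\sqrt{t_*}/C_*\}$, where $t_*$ is an absolute constant specified in Section~\ref{sec:prelim}. If $R>c_0q$, then $q<8/c_0$ and $R>c_0$, so \eqref{eq:main} is trivial. We therefore assume that $R\le c_0q$. Then
\begin{equation}\label{eq:small}
 qr\le R\le8,\qquad r\le c_0,\qquad \eps\le8r\le\tfrac1{16},\qquad xr\le\tfrac14,\qquad q\eps\le8R.
\end{equation}
Since $1/r\ge q/8$, we also have
\begin{equation}\label{eq:negl}
 \exp\{-1/(64r^2)\}\lesssim r\Phibar(x).
\end{equation}

Set $\xi_j=X_j/(\sigma\sqrt n)$ and $t_k=k/n$. For $0\le k\le n$, define
\[
 S_k=\sum_{j\le k}\xi_j,\qquad Q_k=\sum_{j\le k}\xi_j^2,\qquad v_k=\sqrt{Q_k+\eps}.
\]
The term $\eps$ keeps the clock $v_k^2$ away from zero. The first $k$ increments will be controlled through
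\[
 T_k=\frac{S_k}{v_k},\qquad
 \Theta_k=1+\frac{|T_k|}{1+x}+\frac{t_{k+1}}{v_k^2},\qquad
 \tau_k=\frac{S_k}{\max\{\sqrt{Q_k},1/4\}},
\]
and the later ones through
\[
 D_k=\max_{k\le j\le n}(S_j-S_k),\qquad U_k=(\xi_k+D_k)^-\ \ (k\ge1),\qquad
 \kappa_k=\sqrt{\frac n{n-k+1}}.
\]

\begin{proposition}\label{prop:prelim}
For $0\le k\le n$, $m\ge1$, $1\le s\le x$ and $u\ge0$,
\begin{gather}
 \PP(Q_n\le1/4)\lesssim r\Phibar(x),\qquad \PP(Q_n>4)\le2r,\label{eq:Q}\\
 \|\Theta_k\|_{mq}\le C_m,\label{eq:Theta}\\
 \PP(\tau_k\ge s)\lesssim\sqrt{t_k}\,\Phibar(s),\label{eq:tail}\\
 \PP(D_k\le u)\lesssim(u+r)\kappa_k,\qquad
 \E[U_k(U_k+r)]\lesssim r\kappa_k/n\quad(k\ge1).\label{eq:D}
\end{gather}
Here $C_m$ depends only on $m$, and \eqref{eq:tail} is void if $x<1$.
\end{proposition}
We prove this in Section~\ref{sec:prelim}.

If $x\le16r$, then \eqref{eq:Q} and \eqref{eq:D} give
\[
 \PP(M_n<xV_n)\le\PP(Q_n>4)+\PP(D_0\le2x)\lesssim r.
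\]
As $1-2\Phibar(x)\le x\le16r$, the theorem holds in this case. From now on, $x>16r$.

\step{Step 2: comparison with the bridge.}
Define
\[
 b=x\psi(Q_n),\qquad
 \psi(y)=\begin{cases}
 \min\bigl\{\max\{\sqrt y,1/2\},2\bigr\},&x\le4,\\
 \max\{\sqrt y,1/2\},&x>4.
 \end{cases}
\]
The function $\psi$ is nondecreasing and $1$-Lipschitz, and $b\ge x/2$. By \eqref{eq:Q},
\begin{equation}\label{eq:b}
 \PP\bigl(b\ne x\sqrt{Q_n}\bigr)\lesssim R\Phibar(x).
\end{equation}
The central object of the proof is
\[
 g_k=\exp\bigl\{-2b(b-S_k)^+/v_k^2\bigr\},\qquad0\le k\le n.
\]
For $1\le k\le n$, let
\[
 A_k=\Bigl\{\max_{k\le j\le n}S_j<b\Bigr\}=\{S_k+D_k<b\},\qquad
 z_k=\frac b{v_k},\qquad\alpha_k=\frac{\xi_k}{v_k},
\]
\[
 \bar S_k=\max\{S_{k-1},S_k\},\qquad
 \bar g_k=\exp\bigl\{-\tfrac32z_k^2(1-\bar S_k/b)^+\bigr\}.
\]
The Taylor remainder, the cost of $\eps$ and the overshoot are measured, respectively, by
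\[
 \rho_k=\bigl\{F(2z_k\alpha_k)+z_k|\alpha_k|^3+\alpha_k^4\bigr\}\bar g_k,\qquad
 \delta_k=\frac{\eps z_k|S_k|}{kv_k^3}\,\bar g_k,\qquad
 \eta_k=\frac{b(S_{k-1}-b)^+}{v_{k-1}^2}.
\]

\begin{proposition}\label{prop:bridge}
We have
\begin{equation}\label{eq:bridge}
 \Bigl|\PP\Bigl(\max_{1\le k\le n}S_k\ge b\Bigr)-\E g_n\Bigr|
 \lesssim\E[g_0;A_1]+\sum_{k=1}^n\E[\rho_k+\delta_k+\eta_k;A_k].
\end{equation}
\end{proposition}
\begin{proposition}\label{prop:errors}
The right side of \eqref{eq:bridge} is $O(R\Phibar(x))$.
\end{proposition}
These are proved in Sections~\ref{sec:bridge} and~\ref{sec:errors}. Together with \eqref{eq:b}, they give
\begin{equation}\label{eq:reduced}
 \PP(M_n\ge xV_n)=\E g_n+O(R\Phibar(x)).
\end{equation}

\step{Step 3: the mean of $g_n$.}
For $0<\theta\le1$, let $G_\theta(s)=\exp\{-(1+\theta)x(x-s)^+\}$. Every real random variable $Y$ satisfies
\begin{equation}\label{eq:parts}
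 \E G_\theta(Y)=\int_{-\infty}^x\PP(Y\ge s)\,G_\theta'(s)\dd s.
\end{equation}
For a standard normal $Z$, the substitution $s=x-u$ in the density gives
\begin{equation}\label{eq:gauss}
 2\Phibar(x)\le\E G_\theta(Z)=\Phibar(x)+\phi(x)\int_0^\infty\ee^{-\theta xu-u^2/2}\dd u
 \le(1+\theta^{-1})\Phibar(x).
\end{equation}
Indeed, $xu+u^2/2\ge\theta xu+u^2/2\ge\theta xu+(\theta u)^2/2$, and $\phi(x)\int_0^\infty\ee^{-xu-u^2/2}\dd u=\Phibar(x)$.

Let $W=S_n/\sqrt{Q_n}$, with $W=0$ if $Q_n=0$. We claim that
\begin{equation}\label{eq:W}
 \PP(W\ge s)=\Phibar(s)\{1+O(R)\}\qquad\text{for all }s\le x.
\end{equation}
For $0<s\le x$, this follows from Theorem~\ref{thm:JSW}, since $\PP(Q_n=0)\lesssim r\Phibar(x)$. For $0<s\le s_0:=r^{-1/3}-1$, \eqref{eq:F} gives $R_n(s)\le(1+s)^3r\le\min\{1,(1+s)^2/C_*\}$. Theorem~\ref{thm:JSW}, applied to $-X$, then yields $|\PP(W\le-s)-\Phibar(s)|\lesssim r$. This extends to $s>s_0$ by monotonicity, because $\Phibar(s_0)\lesssim r$. Taking complements and left limits proves \eqref{eq:W} for $s\le0$.

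On $\{b=x\sqrt{Q_n}\}$ we have $Q_n\ge1/4$ and $g_n=\exp\{-2x(x-W)^+Q_n/(Q_n+\eps)\}$. Hence, on this event,
\[
 G_1(W)\le g_n\le G_{1-8\eps}(W).
\]
By \eqref{eq:parts}--\eqref{eq:W} and $\eps\le\min\{8R,1/16\}$, both bounds have mean $2\Phibar(x)+O(R\Phibar(x))$. By \eqref{eq:b}, so does $g_n$. Now \eqref{eq:reduced} proves Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:prelim}}\label{sec:prelim}
Since $n\E\xi^2=1$, $n\E F(\xi)=r$, and $F(u)\ge2ru^2$ for $|u|>2r$,
\begin{equation}\label{eq:half}
 n\E[\xi^2;|\xi|\le2r]\ge\tfrac12.
\end{equation}
In particular, $1/n\le8r^2\le8\eps$.

\pf{Proof of \eqref{eq:Q}.}
Take $\lambda=1/(8r^2)$. As $\ee^{-y}\le1-3y/4$ on $[0,1/2]$, \eqref{eq:half} gives $\E\ee^{-\lambda\xi^2}\le1-3\lambda/(8n)$. By Markov's inequality,
\begin{equation}\label{eq:lower}
 \PP(Q_k\le t_k/4)\le\exp\{-t_k/(64r^2)\}.
\end{equation}
With \eqref{eq:negl}, this gives the first bound. For the second, note that $n\PP(|\xi|>1)\le r$, while $\sum_{j\le n}\xi_j^2\ind_{\{|\xi_j|\le1\}}$ has mean at most $1$ and variance at most $r$.

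\pf{Proof of \eqref{eq:Theta}.}
Put $\Lambda=t_{k+1}/v_k^2$. Since $1/n\le8\eps$, we have $\Lambda\le12+(t_k/\eps)\ind_{\{Q_k\le t_k/4\}}$. By \eqref{eq:lower} and $\eps=qr^2$,
\[
 \|\Lambda\|_{mq}\le12+(t_k/\eps)\exp\{-t_k/(64m\eps)\}\le12+64m.
\]
For $k\ge1$, let $\widehat T=|S_k|/(\sqrt{Q_k}+4\sqrt{t_k})$. We recall a symmetrization argument from \citet[Chapter~2]{dLS2009}. Let primes denote an independent copy of the sample. The event $\{|S_k'|\le2\sqrt{t_k},\ Q_k'\le4t_k\}$ has probability at least $1/2$. On it, $\widehat T\ge s\ge1$ implies
\[
 |S_k-S_k'|\ge s\bigl(\sqrt{Q_k}+2\sqrt{t_k}\bigr)\ge s\Bigl\{\sum_{j\le k}(\xi_j-\xi_j')^2\Bigr\}^{1/2}
 \quad\text{and}\quad S_k\ne S_k'.
\]
Hoeffding's inequality for the signs of the $\xi_j-\xi_j'$ gives $\PP(\widehat T\ge s)\le4\ee^{-s^2/2}$. Hence $\|\widehat T\|_{2mq}\lesssim\sqrt m\,(1+x)$. Since $|T_k|\le\widehat T(1+4\sqrt\Lambda)$, the Cauchy--Schwarz inequality finishes the proof.

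\pf{Proof of \eqref{eq:tail}.}
As in \citet{Shao1997}, we count the large increments. Let
\[
 K=\#\{j\le k:|\xi_j|>1/s\},\qquad \widetilde S=\sum_{j\le k}\xi_j\ind_{\{|\xi_j|\le1/s\}}.
\]
Then $S_k\le\widetilde S+\sqrt{KQ_k}$, so $\tau_k\ge s$ forces $K\ge s^2/4$ or $\widetilde S\ge s/8$. From $\PP(|\xi|>1/s)\le s^2/n$ and $|\E[\xi;|\xi|\le1/s]|\le s/n$, we see that $\E\ee^{8K}$ and $\E\ee^{16s\widetilde S}$ are at most $\ee^{Cs^2t_k}$. Thus there is an absolute $t_*\in(0,1)$ such that
\[
 \PP(\tau_k\ge s)\le2\ee^{-2s^2+Cs^2t_k}\le2\ee^{-s^2}\qquad\text{if }t_k\le t_*.
\]
Chebyshev's inequality also gives $\PP(\tau_k\ge s)\le16t_k/s^2$. The geometric mean of the two bounds is $O(\sqrt{t_k}\,\Phibar(s))$.

If $t_k>t_*$, then \eqref{eq:F} gives $R_k(s)\le t_k^{-1/2}R_n(s)\le t_*^{-1/2}\min\{8,c_0(1+s)^2\}$. By the choice of $c_0$, Theorem~\ref{thm:JSW} applies and gives $\PP(\tau_k\ge s)\lesssim\Phibar(s)$.

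\pf{Proof of \eqref{eq:D}.}
The variable $D_j$ is independent of $\xi_j$, it is stochastically nonincreasing in $j$, and $D_n=0$. It obeys Lindley's recursion
\[
 D_{j-1}=(D_j+\xi_j)^+=D_j+\xi_j+U_j.
\]
Doob's inequality gives $\E D_{k-1}\le2/\kappa_k$ for $k\ge1$.

For the first bound, we may assume $k\ge1$ and $u\ge2r$, by monotonicity. Let $h$ be a primitive of $y\mapsto\min\{(y+u)^+,3u\}$. It is convex and nondecreasing, with $h''=1$ on $(-u,2u)$. By \eqref{eq:half}, for $k\le j\le n$,
\[
 \E h(D_{j-1})-\E h(D_j)\ge\E\bigl[h(D_j+\xi_j)-h(D_j)-\xi_jh'(D_j)\bigr]
 \ge\frac{\PP(D_j\le u)}{4n}\ge\frac{\PP(D_k\le u)}{4n}.
\]
Summing over $j$ gives $\PP(D_k\le u)/(4\kappa_k^2)\le3u\E D_{k-1}\le6u/\kappa_k$, as required. It follows that
\[
 \E U_k^2\le\E[\xi_k^2;D_k\le|\xi_k|]\lesssim\E\bigl[\xi^2\min\{1,\kappa_k(|\xi|+r)\}\bigr]\le2r\kappa_k/n.
\]
Finally, $\E U_j=\E D_{j-1}-\E D_j$ is nondecreasing in $j$. So $(n-k+1)\E U_k\le\E D_{k-1}$, and $\E U_k\le2\kappa_k/n$.\qed

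\section{Proof of Proposition~\ref{prop:bridge}}\label{sec:bridge}
We need one calculus estimate.

\begin{lemma}\label{lem:taylor}
Let $u>0$, $w\in\mathbb R$, $|\alpha|<1$ and $\bar g=\exp\{-\frac34(\min\{u,u+w\})^+\}$. Then
\[
 \left|\exp\left\{-\frac{(u+w)^+}{1-\alpha^2}\right\}-\ee^{-u}\left(1-w+\frac{w^2}2-u\alpha^2\right)\right|
 \lesssim\bigl\{F(w)+|w|\alpha^2+\alpha^4\bigr\}\bar g+(u+w)^-.
\]
\end{lemma}
\begin{proof}
If $|w|>1$ or $\alpha^2>1/2$, the left side is $O((1+w^2)\bar g)$, and $1+w^2\lesssim F(w)+\alpha^4$.

Otherwise $(u+w)^-\le1$, so removing the positive part from the first exponential changes it by $O((u+w)^-)$. It then equals $\ee^{-u}\ee^{-d}$, where $d=(w+u\alpha^2)/(1-\alpha^2)\ge-2$. We have
\[
 \ee^{-d}=1-d+d^2/2+O(|d|^3),\qquad d=w+u\alpha^2+O(|w|\alpha^2+u\alpha^4).
\]
The remaining error is therefore $O\bigl(\ee^{-u}(1+u)^3\{|w|^3+|w|\alpha^2+\alpha^4\}\bigr)$, and $\ee^{-u}(1+u)^3\lesssim\bar g$.
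\end{proof}

Suppose that $j\ge1$ is the last index with $S_j\ge b$. Then $g_j=1$, and $A_k$ occurs exactly when $k>j$. If there is no such index, every $A_k$ occurs. In both cases,
\begin{equation}\label{eq:telescope}
 \ind_{\{\max_{1\le k\le n}S_k\ge b\}}-g_n=\sum_{k=1}^n\ind_{A_k}(g_{k-1}-g_k)-g_0\ind_{A_1}.
\end{equation}
On $A_k$, apply Lemma~\ref{lem:taylor} with $u=2b(b-S_k)/v_k^2$, $w=2b\xi_k/v_k^2=2z_k\alpha_k$ and $\alpha=\alpha_k$. Since $v_{k-1}^2=v_k^2(1-\alpha_k^2)$, the two exponentials in the lemma are $g_{k-1}$ and $g_k$. Also $\bar g=\bar g_k$ and $(u+w)^-\le2\eta_k$. We obtain
\begin{equation}\label{eq:onestep}
 g_{k-1}-g_k=\frac{2bg_k}{v_k^2}\left(\frac{S_k\xi_k^2}{v_k^2}-\xi_k\right)+O(\rho_k+\eta_k)
 \qquad\text{on }A_k.
\end{equation}
The leading terms are integrable, because $b$ and $\xi$ are square integrable.

Now $A_k$, $b$, $S_k$ and $v_k$ are all unchanged when $\xi_1,\ldots,\xi_k$ are permuted. In the expectation over $A_k$, we may therefore replace $\xi_k$ by $S_k/k$ and $\xi_k^2$ by $Q_k/k$. The leading term in \eqref{eq:onestep} becomes
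\[
 \frac{2bg_kS_k}{kv_k^2}\left(\frac{Q_k}{v_k^2}-1\right)=-\frac{2\eps bg_kS_k}{kv_k^4},
\]
whose absolute value is at most $2\delta_k$. Taking expectations in \eqref{eq:telescope} proves \eqref{eq:bridge}.\qed

\section{Proof of Proposition~\ref{prop:errors}}\label{sec:errors}
We shall often use the following consequences of the definitions:
\begin{equation}\label{eq:tame}
 |T_j|\le(1+x)\Theta_j,\qquad v_j^{-2}\le\frac{\Theta_j}{t_{j+1}},\qquad
 \frac{\max\{|S_{k-1}|,|S_k|\}}{v_k}\le(1+x)\Theta_{k-1}.
\end{equation}

\step{Step 1: the overshoot.}
For a constant $a\ge0$, put
\[
 b_j=x\psi(Q_j+a),\qquad\lambda_j=b_j/v_j^2,\qquad B_j=\{S_j\ge b_j-4r\}.
\]
Since $b_j\ge x/2>8r$,
\begin{equation}\label{eq:onB}
 x/2\le b_j\le2S_j\qquad\text{on }B_j.
\end{equation}
For $1\le k\le n$, define
\[
 J_k=\sup_{a\ge0}\Bigl\{t_k^{-1}\E[\lambda_kS_k;B_k]+\E\bigl[(x+v_{k-1}^{-1})\lambda_{k-1};B_{k-1}\bigr]\Bigr\}.
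\]

\begin{lemma}\label{lem:conc}
For $a,u\ge0$, we have $\E[\lambda_{k-1};\,0\le S_{k-1}-b_{k-1}\le u]\lesssim(u+r)J_k$.
\end{lemma}
\begin{proof}
Let $Y_j=S_j-b_j$ and $f_j=\min\{(Y_j+4r)^+,u+8r\}$, so that $0\le f_j\le(u+8r)\ind_{B_j}$. The function $y\mapsto\psi(y+a)/(y+\eps)$ is nonincreasing. Indeed, where $\psi$ is not constant we have $y+a\ge1/4\ge\eps$, and the logarithmic derivative is $1/(2y+2a)-1/(y+\eps)\le0$. Hence
\begin{equation}\label{eq:lambda}
 \lambda_{k-1}(1-\xi_k^2/v_k^2)\le\lambda_k\le\lambda_{k-1}.
\end{equation}
Also, $Y_k-Y_{k-1}=\xi_k(1-\vartheta x\xi_k)$ for some $\vartheta\in[0,1]$. Write
\[
 \xi_k(\lambda_kf_k-\lambda_{k-1}f_{k-1})=\xi_k\lambda_k(f_k-f_{k-1})+\xi_k(\lambda_k-\lambda_{k-1})f_{k-1}.
\]
By \eqref{eq:lambda}, the second term is at least $-\xi_k^2v_{k-1}^{-1}\lambda_{k-1}f_{k-1}$. The first term is nonnegative if $x\xi_k\le1$, and at least $-x\xi_k^2\lambda_{k-1}f_{k-1}$ otherwise. If $|\xi_k|\le2r$ and $0\le Y_{k-1}\le u$, it is at least $\xi_k^2\lambda_{k-1}/10$. This is because $x|\xi_k|\le1/2$, $f_k-f_{k-1}=Y_k-Y_{k-1}$ and $\lambda_k\ge\lambda_{k-1}/5$ in that case.

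The left side has mean $k^{-1}\E[S_k\lambda_kf_k]$, by symmetry and $\E\xi_k=0$. Taking expectations and using \eqref{eq:half}, we get
\[
 \tfrac1{20}\E[\lambda_{k-1};0\le Y_{k-1}\le u]
 \le t_k^{-1}\E[S_k\lambda_kf_k]+\E\bigl[(x+v_{k-1}^{-1})\lambda_{k-1}f_{k-1}\bigr]\le(u+8r)J_k.\qedhere
\]
\end{proof}

On $A_k$ we have $S_{k-1}-b<-(\xi_k+D_k)\le U_k$. Condition on $\xi_k,\ldots,\xi_n$ and apply the lemma with $a=Q_n-Q_{k-1}$ and $u=U_k$, for which $b_{k-1}=b$. This gives $\E[\eta_k;A_k]\lesssim J_k\E[U_k(U_k+r)]$. By \eqref{eq:D},
\begin{equation}\label{eq:over}
 \sum_{k=1}^n\E[\eta_k;A_k]\lesssim\frac rn\sum_{k=1}^n\kappa_kJ_k.
\end{equation}

\step{Step 2: $16r<x\le4$.}
It suffices to bound each of the four error terms by $O(r)$. Here $b$ and $b_j$ lie in $[x/2,2x]$, $\eps\le25r^2$, and every fixed moment of $\Theta_j$ is bounded. For $y,t>0$, put
\[
 \omega_y(t)=\min\{yt^{-3/2},\,y^{-1}t^{-1/2}\}.
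\]
This function is decreasing in $t$, is at most $1/t$, and has integral $4$ over $(0,\infty)$. Since $\sum_{k=1}^n\kappa_k\le2n$, splitting the sum at $t_k=1/2$ shows that
\begin{equation}\label{eq:omega}
 \frac1n\sum_{k=1}^n\kappa_k\,\omega_y(t_k)\lesssim1\qquad\text{uniformly in }y>0.
\end{equation}

\pf{The term $g_0$.}
As $A_1\subset\{D_0\le2x\}$, \eqref{eq:D} gives $\E[g_0;A_1]\lesssim x\ee^{-x^2/(2\eps)}\le\sqrt\eps\lesssim r$.

\pf{The terms $\eta_k$.}
By \eqref{eq:onB}, $4T_jv_j/x=4S_j/x\ge1$ on $B_j$. Therefore, on $B_j$,
\[
 \lambda_jS_j\lesssim\min\left\{\frac{xT_j}{v_j},\ \frac{T_j^2S_j}x\right\},\qquad
 \Bigl(x+\frac1{v_j}\Bigr)\lambda_j\lesssim\min\left\{\frac{x^2}{v_j^2}+\frac x{v_j^3},\ T_j^2\Bigl(1+\frac1{xv_j}\Bigr)\right\}.
\]
Using \eqref{eq:tame} and $\|S_k\|_2=\sqrt{t_k}$, we get $J_k\lesssim\omega_x(t_k)$. By \eqref{eq:omega}, the bound \eqref{eq:over} is $O(r)$.

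\pf{The terms $\rho_k$ and $\delta_k$.}
Write $z,v,\alpha$ for $z_k,v_k,\alpha_k$, and $\Theta$ for $\Theta_{k-1}$. Either $z\le10\Theta$, or $\bar S_k\le b/2$ and hence $\bar g_k\le\ee^{-3z^2/4}$. So $z^m\bar g_k\lesssim\Theta^m$ for $0\le m\le5$. Moreover, $x+|S_k|\lesssim v(z+\Theta)$ and $F(2z\alpha)\le8z^3|\alpha|^3$. It follows that
\[
 (x+|S_k|)\rho_k\lesssim\Theta^5v\bigl\{\min\{z,1/z\}|\alpha|^3+\alpha^4\bigr\}
 \lesssim\Theta^5|\xi_k|^3\bigl\{\omega_x(v^2)+\omega_{|\xi_k|}(v^2)\bigr\},
\]
where the right side is read as zero if $\xi_k=0$. If $|\xi_k|\le1$, we use $v^2\ge t_k/\Theta$. If $|\xi_k|>1$, we use $\omega_y(v^2)\le\xi_k^{-2}$. This gives
\[
 (x+|S_k|)\rho_k\lesssim\Theta^7F(\xi_k)\bigl\{1+\omega_x(t_k)+\omega_{|\xi_k|}(t_k)\bigr\}.
\]
In the same way,
\[
 (x+|S_k|)\delta_k\lesssim\Theta^2\frac{|S_k|}k\,\frac\eps{v^2}
 \le\Theta^3\frac{|S_k|}k\min\Bigl\{1,\frac\eps{t_k}\Bigr\}
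 =\Theta^3\frac{|S_k|}{\sqrt{t_k}}\,\frac{\sqrt\eps}n\,\omega_{\sqrt\eps}(t_k).
\]
The last two bounds involve only $\xi_1,\ldots,\xi_k$. Given these variables, \eqref{eq:D} shows that the event $\{D_k\le2x+|S_k|\}$, which contains $A_k$, has probability $O(\kappa_k(x+|S_k|))$. Since $\Theta$ is independent of $\xi_k$ and $\E[\Theta^3|S_k|]\lesssim\sqrt{t_k}$, \eqref{eq:omega} yields
\[
 \sum_{k=1}^n\E[\rho_k+\delta_k;A_k]\lesssim n\E F(\xi)+\sqrt\eps\lesssim r.
\]

\step{Step 3: $x>4$.}
Put $H_j=G_{1/2}(\tau_j)\ind_{\{\tau_j\ge1\}}$ and $\Gamma_j=\Theta_j^6H_j$. By \eqref{eq:tail} and the identities \eqref{eq:parts} and \eqref{eq:gauss},
\[
 \E H_j=\int_{-\infty}^x\PP(\tau_j\ge\max\{s,1\})\,G_{1/2}'(s)\dd s\lesssim\sqrt{t_j}\,\Phibar(x).
\]
Since $H_j\le1$ and $\Phibar(x)^{-1/q}\lesssim1$, H\"older's inequality and \eqref{eq:Theta} give
\begin{equation}\label{eq:Gamma}
 \E\Gamma_j\le\|\Theta_j\|_{6q}^6(\E H_j)^{1-1/q}\lesssim t_j^{1/4}\Phibar(x).
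\end{equation}

\pf{The term $g_0$.}
By \eqref{eq:negl}, $g_0\le\ee^{-x^2/(2\eps)}\le\ee^{-1/(4r^2)}\lesssim r\Phibar(x)$.

\pf{The terms $\eta_k$.}
On $B_j$ we have $\tau_j\ge x-8r$, so $H_j\ge\ee^{-12xr}\ge\ee^{-3}$. On the same event, \eqref{eq:onB} and \eqref{eq:tame} give $1/v_j\le4T_j/x\lesssim\Theta_j$ and $\lambda_j\le2T_j/v_j$. Thus both $\lambda_jS_j$ and $(x+1/v_j)\lambda_j$ are $O(x^2\Gamma_j)$ on $B_j$. By \eqref{eq:Gamma}, $J_k\lesssim x^2t_k^{-3/4}\Phibar(x)$. As $\sum_{k=1}^n\kappa_kt_k^{-3/4}\lesssim n$ and $x^2r\le R$, the bound \eqref{eq:over} is $O(R\Phibar(x))$.

\pf{The terms $\rho_k$ and $\delta_k$.}
Again write $z,v,\alpha$ for $z_k,v_k,\alpha_k$. From $b\ge x\max\{\sqrt{Q_k},1/2\}$ and \eqref{eq:small},
\[
 z^2\ge\frac{x^2}{1+4\eps}\ge x^2-256,\qquad z\ge\frac x2,\qquad\frac1v\le\frac{2z}x.
\]
Put $w=2z\alpha$. Then $|\alpha|\le\min\{1,|w|\}$ and $|w|\le(2z/x)^2|x\xi_k|$, so \eqref{eq:F} gives
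\[
 \rho_k\lesssim F(w)\bar g_k\lesssim F(x\xi_k)(z/x)^6\bar g_k.
\]
If $\bar S_k\le b/2$, then $z^6\bar g_k\le z^6\ee^{-3z^2/4}\lesssim\ee^{-2x^2/3}\lesssim\Phibar(x)$. In this case,
\begin{equation}\label{eq:far}
 \rho_k\lesssim F(x\xi_k)\Phibar(x),\qquad\delta_k\lesssim\eps|S_k|\Phibar(x)/k.
\end{equation}

Suppose instead that $\bar S_k>b/2$, and put $s=x\bar S_k/b>x/2>2$. Then $\bar g_k\lesssim G_{1/2}(s)$, because $z^2\ge x^2-256$. We remove $\xi_k$ by the deletion argument of \citet{JSW2003}. We have $S_{k-1}\ge s\max\{\sqrt{Q_k},1/2\}-|\xi_k|$. This is at least $(s-1)/2\ge s/4$, and by the Cauchy--Schwarz inequality it is at least $\sqrt{(s^2-1)Q_{k-1}}$. Hence
\[
 \tau_{k-1}\ge\sqrt{s^2-1}\ge s-2/x\ge1,\qquad\text{so that}\qquad\bar g_k\lesssim H_{k-1}.
\]
By \eqref{eq:tame}, $z\le2\bar S_k/v$ and $|S_k|/v$ are $O(x\Theta_{k-1})$, and therefore $1/v\lesssim\Theta_{k-1}$. In this case,
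\begin{equation}\label{eq:near}
 \rho_k\lesssim F(x\xi_k)\Gamma_{k-1},\qquad\delta_k\lesssim\eps x^2\Gamma_{k-1}/k.
\end{equation}

Since $\Gamma_{k-1}$ is independent of $\xi_k$ and $\E|S_k|\le\sqrt{t_k}$, \eqref{eq:Gamma}--\eqref{eq:near} give
\[
 \sum_{k=1}^n\E[\rho_k+\delta_k]
 \lesssim\Phibar(x)\Bigl\{n\E F(x\xi)+\frac{\eps x^2}n\sum_{k=1}^nt_k^{-3/4}\Bigr\}\lesssim R\Phibar(x),
\]
where the last step uses $\eps x^2\le8R$. This completes the proof of Proposition~\ref{prop:errors}.\qed

\begin{thebibliography}{99}\small
\bibitem[Bardenet and Maillard(2015)]{BM2015}
Bardenet, R. and Maillard, O.-A. (2015). Concentration inequalities for sampling without replacement. \emph{Bernoulli} 21, 1361--1385.

\bibitem[Chen and Shao(2007)]{ChenShao2007}
Chen, L.~H.~Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.

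\bibitem[Cs\"org\H{o} et~al.(2003)]{CSW2003}
Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for self-normalized partial sums processes. \emph{Ann. Probab.} 31, 1228--1240.

\bibitem[de~la Pe\~na et~al.(2009)]{dLS2009}
de~la Pe\~na, V.~H., Lai, T.~L. and Shao, Q.-M. (2009). \emph{Self-Normalized Processes: Limit Theory and Statistical Applications}. Springer, Berlin.

\bibitem[Doob(1949)]{Doob1949}
Doob, J.~L. (1949). Heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.} 20, 393--403.

\bibitem[Hu et~al.(2009)]{HSW2009}
Hu, Z., Shao, Q.-M. and Wang, Q. (2009). Cram\'er type moderate deviations for the maximum of self-normalized sums. \emph{Electron. J. Probab.} 14, 1181--1197.

\bibitem[Jing et~al.(2003)]{JSW2003}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2167--2215.

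\bibitem[Lindley(1952)]{Lindley1952}
Lindley, D.~V. (1952). The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} 48, 277--289.

\bibitem[Liu, Shao, Shi and Xu(2026)]{LSSX2026}
Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp Cram\'er-type moderate deviation bounds for the self-normalized maximum of partial sums. arXiv:2610.21975.

\bibitem[Liu, Shao and Wang(2013)]{LSW2013}
Liu, W., Shao, Q.-M. and Wang, Q. (2013). Self-normalized Cram\'er type moderate deviations for the maximum of sums. \emph{Bernoulli} 19, 1006--1027.

\bibitem[Pozdnyakov and Steele(2012)]{PS2012}
Pozdnyakov, V. and Steele, J.~M. (2012). A systematic martingale construction with applications to permutation inequalities. arXiv:1210.7503.

\bibitem[Ros\'en(1964)]{Rosen1964}
Ros\'en, B. (1964). Limit theorems for sampling from finite populations. \emph{Ark. Mat.} 5, 383--424.

\bibitem[Serfling(1974)]{Serfling1974}
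Serfling, R.~J. (1974). Probability inequalities for the sum in sampling without replacement. \emph{Ann. Statist.} 2, 39--48.

\bibitem[Shao(1997)]{Shao1997}
Shao, Q.-M. (1997). Self-normalized large deviations. \emph{Ann. Probab.} 25, 285--328.

\bibitem[Shao(1999)]{Shao1999}
Shao, Q.-M. (1999). A Cram\'er type large deviation result for Student's $t$-statistic. \emph{J. Theoret. Probab.} 12, 385--398.

\bibitem[Shao(2010)]{Shao2010}
Shao, Q.-M. (2010). Stein's method, self-normalized limit theory and applications. In \emph{Proceedings of the International Congress of Mathematicians}, Vol.~IV, 2325--2350.

\bibitem[Shao and Zhou(2016)]{ShaoZhou2016}
Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er type moderate deviation theorems for self-normalized processes. \emph{Bernoulli} 22, 2029--2079.
\end{thebibliography}

\end{document}
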